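\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}[1]{1_{\{#1\}}}
\newtheorem{Th}{Theorem}

\title{A direct proof of the Kella--Yor formula\\ for linear stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Kella and Yor which expresses the solution of $X_t=Y_t+\int_{(0,t]}X_{s-}\,\dd Z_s$ as a path-wise integral with respect to $Y$. Here $Z$ is an arbitrary semimartingale and $Y$ is c\`adl\`ag, adapted and of locally bounded variation. One positive integrating factor, valid on the whole half-line, turns the equation into a finite recursion. Existence, uniqueness and the formula then follow together. The stochastic part of the proof consists of It\^o's formula for $e^x$ and one use of the product rule.
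\end{abstract}

\section{Introduction}

In this note we prove, from the basic rules of stochastic calculus, the following result of Kella and Yor (\cite{KY}, Theorem~1). If $Z$ is a semimartingale and $Y$ is a c\`adl\`ag adapted process of locally bounded variation, then
\begin{equation}\label{eq:main}
X_t=Y_t+\int_{(0,t]}X_{s-}\,\dd Z_s
\end{equation}
has exactly one solution, namely $X_t=\int_{[0,t]}U_{u,t}\,\dd Y_u$ with $U$ as in \eqref{eq:U} below. No restriction is placed on the jumps of $Z$. No result on stochastic equations is assumed, not even for the homogeneous case $Y\equiv1$ of Dol\'eans-Dade \cite{DD}.

The proof in \cite{KY} starts from the solution of \eqref{eq:main} given by Jacod (\cite{Jacod}, Theorem~6.8, page~194; see also Yoeurp and Yor \cite{YY}). That solution is written separately on each interval between jumps of $Z$ of size $-1$, because the stochastic exponential vanishes at such a jump and has to be restarted. It also contains a covariation term, which Kella and Yor show to cancel. They add a direct argument for $Z$ of bounded variation. Jaschke \cite{Jaschke} and Duan and Yan (\cite{DY}, Theorem~2.1) give short treatments of \eqref{eq:main}, but exclude jumps of size $-1$; moreover, the proof in \cite{DY} verifies a candidate and takes uniqueness as known. (Our account of \cite{Jacod,Jaschke,YY} follows \cite{DY,KY}.)

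The proof below needs no restarting, no covariation correction and no separate uniqueness theorem. We leave the jumps of size at most $-1$ out of the integrating factor, so that it never vanishes. After division by this factor, those jumps are all that remains of $Z$, and there are only finitely many of them in a bounded interval.

The individual devices are classical. The method is variation of constants. The computation \eqref{eq:V} is the easy half of Dol\'eans-Dade's theorem, in whose proof it is customary to set aside the large jumps (e.g., Protter \cite{Protter}, Chapter~II, Theorem~37). Reducing a solution to a process of bounded variation by an exponential factor is the idea of the usual uniqueness proof in the homogeneous case; see Jacod and Shiryaev (\cite{JS}, Theorem~I.4.61) and Hirai (\cite{Hirai}, Section~3.1). Our last step is the finite-sum case of the Fubini argument in \cite{KY}, Section~2. What we add is a combination of these which gives the whole theorem from a single identity, \eqref{eq:key} below.

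\section{Main result}

All processes are real, c\`adl\`ag and adapted to a filtration satisfying the usual conditions, and uniqueness is up to indistinguishability. We write BV for bounded variation on compact intervals, and $\Delta Z_t=Z_t-Z_{t-}$. Identities between differentials are meant on $(0,\infty)$. In a Stieltjes integral over $[0,t]$, the measure $\dd Y$ has the atom $Y_0$ at zero.

For semimartingales $G$ and $H$, the covariation $[G,H]$ is BV, and $[G,G]^c$ denotes the continuous part of $[G,G]$. We use the product rule and It\^o's formula for the exponential function (\cite{Protter}, Chapter~II):
\begin{align*}
\dd(GH)&=H_-\,\dd G+G_-\,\dd H+\dd[G,H],\\
\dd e^{G}&=e^{G_-}\Bigl(\dd G+\tfrac12\,\dd[G,G]^c+\dd\sum_{0<s\le\,\cdot}\bigl(e^{\Delta G_s}-1-\Delta G_s\bigr)\Bigr).
\end{align*}
Recall also that if $H$ is BV, then integrals with respect to $H$ are path-wise Stieltjes integrals and $\dd[G,H]=\Delta G\,\dd H$. In particular, adding a BV process to $G$ does not change $[G,G]^c$.

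\begin{Th}[Kella and Yor]\label{th:main}
Let $Z$ be a semimartingale and let $Y$ be BV. Then \eqref{eq:main} has exactly one c\`adl\`ag adapted solution. It is
\begin{equation}\label{eq:sol}
X_t=\int_{[0,t]}U_{u,t}\,\dd Y_u,
\end{equation}
where, for $0\le u\le t$ and with empty products equal to $1$,
\begin{equation}\label{eq:U}
U_{u,t}=e^{Z_t-Z_u-\frac12([Z,Z]^c_t-[Z,Z]^c_u)}\prod_{u<s\le t}(1+\Delta Z_s)e^{-\Delta Z_s}.
\end{equation}
If $Z$ is BV and $Z^c_t=Z_t-\sum_{0<s\le t}\Delta Z_s$, then
\begin{equation}\label{eq:UBV}
U_{u,t}=e^{Z^c_t-Z^c_u}\prod_{u<s\le t}(1+\Delta Z_s).
\end{equation}
\end{Th}

\begin{proof}
We first define the integrating factor. Let
\[
R_t=\sum_{0<s\le t}\Delta Z_s\one{\Delta Z_s\le-1},\qquad S=Z-R,\qquad
K_t=\sum_{0<s\le t}\bigl(\Delta S_s-\log(1+\Delta S_s)\bigr).
\]
A c\`adl\`ag path has finitely many jumps below $-1/2$ in a bounded interval. Hence $R$ is a step process, and $K$ is finite and nondecreasing, since $0\le x-\log(1+x)\le x^2$ for $x\ge-1/2$ and $\sum_{0<s\le t}(\Delta S_s)^2\le[S,S]_t$. Set
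\[
V=e^L,\qquad L=S-\tfrac12[Z,Z]^c-K.
\]
Both $V$ and $1/V=e^{-L}$ are semimartingales. We have $[L,L]^c=[Z,Z]^c$ and $\Delta L=\log(1+\Delta S)$, so It\^o's formula reads
\begin{equation}\label{eq:V}
\dd V=V_-\bigl(\dd L+\tfrac12\,\dd[Z,Z]^c+\dd K\bigr)=V_-\,\dd S.
\end{equation}
Note that $S$, and hence $V$, does not jump when $R$ does. In the product in \eqref{eq:U}, the jumps of $S$ contribute $e^{-(K_t-K_u)}$ and the remaining jumps are those of $R$. Thus
\begin{equation}\label{eq:factor}
U_{u,t}=\frac{V_t}{V_u}\,Q_{u,t},\qquad\text{where}\quad Q_{u,t}=\prod_{u<s\le t}(1+\Delta R_s).
\end{equation}

Next we substitute $X=VA$ with $A$ a semimartingale. Every solution of \eqref{eq:main} is a semimartingale and so is of this form. By the product rule and \eqref{eq:V},
\begin{equation}\label{eq:product}
\dd X-X_-\,\dd Z=V_-\,\dd A+\dd[V,A]-X_-\,\dd R.
\end{equation}
If $X$ is a solution, this gives $\dd A=V_-^{-1}(\dd Y-\dd[V,A]+X_-\,\dd R)$, so that $A$ is BV. Now whenever $A$ is BV, we have $\dd[V,A]=\Delta V\,\dd A$. Since also $V_-\,\dd R=V\,\dd R$, equation \eqref{eq:product} becomes
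\begin{equation}\label{eq:key}
\dd X-X_-\,\dd Z=V\,(\dd A-A_-\,\dd R),
\end{equation}
where the right-hand side is a path-wise Stieltjes measure. Therefore $X=VA$ solves \eqref{eq:main} if and only if $A$ is BV and
\begin{equation}\label{eq:rec}
A_t=B_t+\sum_{0<s\le t}A_{s-}\Delta R_s,\qquad\text{where}\quad B_t=\int_{[0,t]}V_u^{-1}\,\dd Y_u.
\end{equation}

The sum in \eqref{eq:rec} has finitely many nonzero terms, each involving only earlier values of $A$. So \eqref{eq:rec} determines $A$ from one jump of $R$ to the next and has at most one solution. To see that $A_t=\int_{[0,t]}Q_{u,t}\,\dd B_u$ is a solution, integrate the finite telescoping sum $Q_{u,t}=1+\sum_{u<s\le t}Q_{u,s-}\Delta R_s$ with respect to $\dd B_u$:
\[
A_t=B_t+\sum_{0<s\le t}\Bigl(\int_{[0,s)}Q_{u,s-}\,\dd B_u\Bigr)\Delta R_s.
\]
This shows that the adapted process $A$ is c\`adl\`ag and BV, and the inner integral is $A_{s-}$, as required. Hence $X_t=V_t\int_{[0,t]}Q_{u,t}V_u^{-1}\,\dd Y_u$ is the one and only solution of \eqref{eq:main}, and by \eqref{eq:factor} this is \eqref{eq:sol}.

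Finally, if $Z$ is BV, then $[Z,Z]^c=0$ and $\sum_{0<s\le t}|\Delta Z_s|<\infty$. The factors $e^{-\Delta Z_s}$ in \eqref{eq:U} can then be moved into the exponent, which gives \eqref{eq:UBV}.
\end{proof}

Two features account for the brevity of the argument. We never divide by $1+\Delta R_s$, so it does not matter whether this factor vanishes. Also, the covariation in \eqref{eq:product} serves only to change $V_-$ into $V$. Thus $B$ is the integral of $1/V$ rather than of $1/V_-$, which is legitimate for a Stieltjes integral, and the correction term that is cancelled in \cite{KY} never arises.

\section{Applications}

We record two further uses of the substitution $X=VA$, keeping the notation of the proof. Neither is needed for Theorem~\ref{th:main}.

\subsection{BV $Y$ and $\Delta Z\ge-1$}

Here $R=-N$, where $N$ counts the jumps of $Z$ of size $-1$, and $Q_{u,t}=\one{N_u=N_t}$. Equation \eqref{eq:rec} says that $A$ is a clearing process: it accumulates the input $B$ and loses its previous content at each jump of $N$. If $\tau_t$ is the last such jump time in $(0,t]$, or $0$ if there is none, then
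\[
X_t=V_t\int_{[\tau_t,t]}V_u^{-1}\,\dd Y_u.
\]
In particular, each of the processes studied in Section~3 of \cite{KY} is a clearing process multiplied by a positive factor. This factor $V$ is the process written $e^{-J}$ there.

\subsection{General c\`adl\`ag $Y$}

The same reduction works when $Y$ is only c\`adl\`ag and adapted, once $B$ is defined by integration by parts. For a semimartingale $H$ and a c\`adl\`ag adapted $W$, let
\[
(I_HW)_t=H_tW_t-\int_{(0,t]}W_{s-}\,\dd H_s.
\]
When $W$ is BV this equals $\int_{[0,t]}H_s\,\dd W_s$. If $G$ is another semimartingale and $M=\int W_-\,\dd H$, then the product rule gives $I_GM=\int W_-(G_-\,\dd H+\dd[G,H])$. Hence
\[
I_GI_HW=GHW-\int W_-H_-\,\dd G-I_GM=GHW-\int W_-\,\dd(GH)=I_{GH}W.
\]
As $I_1$ is the identity, $I_V$ is invertible with inverse $I_{1/V}$. For any c\`adl\`ag adapted $X=VA$, it follows from \eqref{eq:V} and $V_-\,\dd R=V\,\dd R$ that
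\[
X-\int X_-\,\dd Z=VA-\int A_-\,\dd V-\int VA_-\,\dd R=I_V\Bigl(A-\int A_-\,\dd R\Bigr).
\]
So \eqref{eq:main} is again equivalent to the recursion in \eqref{eq:rec}, now with $B=I_{1/V}Y$. The recursion says that $C=A-B$ starts at $0$, is constant between the jumps of $R$, and satisfies $C_s=(1+\Delta R_s)C_{s-}+B_{s-}\Delta R_s$ at these jumps. Iterating this relation yields the following.

\begin{Th}
Let $Z$ be a semimartingale and let $Y$ be c\`adl\`ag and adapted. Then the unique c\`adl\`ag adapted solution of \eqref{eq:main} is
\[
X_t=V_t\Bigl(B_t+\sum_{0<s\le t}Q_{s,t}B_{s-}\Delta R_s\Bigr),\qquad
B_t=\frac{Y_t}{V_t}-\int_{(0,t]}Y_{s-}\,\dd\Bigl(\frac1{V_s}\Bigr).
\]
\end{Th}

This is another form of the solution to the problem treated in \cite{Jacod,YY}. For $R=0$ it reduces to the formula of Jaschke \cite{Jaschke}.

\end{document}
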